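\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QI}{\Quot_I^{n_I}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Quiver varieties as rank loci in orbifold Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
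\subjclass[2020]{16G20, 13A50, 14E16}

\begin{abstract}
Let $\Gamma\subset\SL(2,\C)$ be finite. We give a short proof of the theorem of Craw, Gammelgaard, Gyenge and Szendr\H{o}i that the Quot schemes of the orbifold $[\C^2/\Gamma]$, with their reduced structure, are Nakajima quiver varieties and have symplectic resolutions. A commutator identity embeds the quiver varieties in the Quot scheme, and their images are the rank loci of one explicit matrix. The generic ranks give both the required dimension vector and the resolution.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite subgroup $\Gamma$ of $\SL(2,\C)$, with irreducible representations $\rho_0,\dots,\rho_r$, where $\rho_0$ is trivial. Building on their study \cite{CGGS1} of $\Hilb^n(\C^2/\Gamma)$, Craw, Gammelgaard, Gyenge and Szendr\H{o}i \cite{CGGS2} attached orbifold Quot schemes to every non-empty set $I\subseteq\{0,\dots,r\}$. These parametrise finite-dimensional quotients of
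\[
R_I=\bigoplus_{i\in I}R_i,\qquad R_i=\Hom_\Gamma(\rho_i,\C[x,y]),
\]
regarded as a module over a corner $B_I$ of the preprojective algebra $B$ of the McKay quiver. The choice $I=\{0\}$ gives the Hilbert schemes of points on $\C^2/\Gamma$, while $I=\{0,\dots,r\}$ gives the Hilbert schemes of $\Gamma$-invariant subschemes of $\C^2$.

Our goal is a simple proof of the whole of their main theorem. In the statement, $A_I$ is a framed version of $B_I$, and $\fM_{\theta_I}(1,v)$ is the reduced Nakajima quiver variety of the framed McKay quiver for the stability parameter \eqref{eq:theta}. We say that $v\in\N^{r+1}$ \emph{extends} $n_I=(n_i)_{i\in I}$ if $v_i=n_i$ for all $i\in I$.

\begin{Theorem}[{\cite[Theorem~1.1]{CGGS2}}]\label{thm:main}
For $\varnothing\neq I\subseteq\{0,\dots,r\}$ and $n_I\in\N^I$, the functor of quotients of $R_I$ with dimension vector $n_I$ is represented by a scheme $\QI=\QI([\C^2/\Gamma])$ of finite type, with the following properties.
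\begin{enumerate}
\item It is isomorphic to the fine moduli space $\mathcal M_{A_I}(1,n_I)$ of stable $A_I$-modules.
\item If $I=\{i\}$ and $\dim\rho_i=1$, it is the classical Quot scheme of length $n_i$ quotients of the coherent sheaf $R_i$ on $\C^2/\Gamma$.
\item It is non-empty exactly when $\fM_{\theta_I}(1,v)$ is non-empty for some $v$ extending $n_I$. In that case $v$ can be chosen so that
\[
(\QI)_\red\cong\fM_{\theta_I}(1,v).
\]
\end{enumerate}
If non-empty, $(\QI)_\red$ is an irreducible normal variety whose singularities are symplectic, and so rational and Gorenstein, and it has a projective symplectic resolution.
\end{Theorem}

We deduce part (3) and the resolution from a more precise statement. To a closed point $\phi\colon R_I\to N$ of $\QI$ we attach an explicit linear map $H_\phi$; see \eqref{eq:H}. It has one block for each vertex $0\le k\le r$. We write $d_k(\phi)$ for the rank of that block, and $d(\phi)=(d_k(\phi))\in\N^{r+1}$. These ranks are bounded independently of $\phi$.

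\begin{Theorem}\label{thm:rank}
Let $I$ and $n_I$ be as above.
\begin{enumerate}
\item For every $v$ extending $n_I$, the variety $\fM_{\theta_I}(1,v)$ is isomorphic to the closed subset $\{\phi\mid d(\phi)\le v\}$ of $\QI$, with its reduced structure.
\item If $\QI\neq\varnothing$, put $u_k=\max_\phi d_k(\phi)$. Then $(\QI)_\red\cong\fM_{\theta_I}(1,u)$, and for the generic parameter $\theta_+=\theta_{\{0,\dots,r\}}$ the natural morphism $\fM_{\theta_+}(1,u)\to\fM_{\theta_I}(1,u)$ is a projective symplectic resolution.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We know of three earlier approaches to Theorem~\ref{thm:main}(3) for general $n_I$.
\begin{enumerate}
\item The argument of \cite{CGGS2} uses the stratification of quiver varieties, linear series, recollement and inequalities for Cartan matrices. Yehao Zhou found a gap affecting its Proposition~6.1; see \cite{BG,Craw}.
\item Craw \cite{Craw} gives a short argument that draws on his work with Yamagishi \cite{CY1} (see also \cite{CY2}), on Crawley-Boevey's decomposition of affine quiver varieties \cite{CB}, and on several results of \cite{CGGS1,CGGS2}. The dimension vector chosen there has to be enlarged for some $n_I$; see Example~\ref{ex}(2).
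\item Bertsch and Gammelgaard \cite{BG} obtain the isomorphism for sufficiently large $v$ from a general scheme-theoretic study of cornering. They present the cornered algebra by a quiver and take the GIT quotient in two stages. They then apply Lusztig's extension \cite{Lusztig} of the Le Bruyn--Procesi theorem, the finite-dimensionality of Dynkin preprojective algebras, and the theorem of Malkin, Ostrik and Vybornov \cite{MOV} on the cocentres of those algebras.
\end{enumerate}
\end{Remark}

The plan of obtaining a closed immersion from trace generators comes from \cite{BG,Craw,CY2}. We simplify its execution in three ways. First, we work on the affine charts that construct the Quot scheme. There the classical Le Bruyn--Procesi theorem applies directly, so we need no quiver presentation of $A_I$, no quotient in stages and no intermediate moduli space. Second, the traces of cycles that miss $I$ are handled by the one-line identity \eqref{eq:comm}, in place of the results of \cite{CB} or \cite{MOV}. Third, the map $H_\phi$ supplies the dimension vector, the surjectivity and the resolution together. No fact about Dynkin diagrams or root systems is used.

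Beyond basic GIT, the proof of Theorem~\ref{thm:main}(1)--(3) quotes only the description of $B$ by a skew group algebra and the Le Bruyn--Procesi theorem. For the last sentence of the theorem we also use, as \cite{CGGS2} does, the general properties of quiver varieties listed in Theorem~\ref{thm:facts}. No result of \cite{BG,Craw,CGGS1,CGGS2,CY1,CY2} is assumed. We do not address whether $\QI$ is reduced.

Section~\ref{sec:prelim} introduces the algebras and makes two trace computations. Section~\ref{sec:quot} constructs the Quot scheme and proves parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:quiver} recalls quiver varieties, and Section~\ref{sec:proof} proves the remaining statements.

\medskip\noindent\textbf{Conventions.}
The ground field is $\C$. Modules are left modules, paths compose from right to left, and cycles have positive length. Dimension vectors are compared componentwise. Following King \cite{King}, a module $V$ with $\theta(V)=0$ is $\theta$-semistable if $\theta\ge0$ on all its submodules, and $\theta$-stable if $\theta>0$ on the nonzero proper ones.

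\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras attached to the McKay quiver}
The McKay quiver $Q_\Gamma$ has vertices $0,\dots,r$, and $\dim\Hom_\Gamma(\rho_l,\rho_k\otimes\C^2)$ arrows from $k$ to $l$. The arrows come in opposite pairs $a,a^*$, and we fix signs $\epsilon(a)=-\epsilon(a^*)$. Write $e_k$ for the trivial path at $k$, and put $\mu_k=\sum\epsilon(a)aa^*$, summed over the arrows of $Q_\Gamma$ ending at $k$. The framed quiver $Q$ has one more vertex $\infty$ and two more arrows $b\colon\infty\to0$ and $b^*\colon0\to\infty$. Set
\[
B=\C Q_\Gamma/(\mu_0,\dots,\mu_r),\qquad
\Pi=\C Q/(b^*b,\ \mu_0+bb^*,\ \mu_1,\dots,\mu_r),\qquad
A=\Pi/(b^*).
\]
Thus $A$ is obtained from $B$ by adjoining the vertex $\infty$ and the arrow $b$, with no new relation. In other words,
\begin{equation}\label{eq:triangular}
A\cong\begin{pmatrix}B&Be_0\\0&\C\end{pmatrix}.
\end{equation}
For a module $V$ over any of these algebras we write $V_k=e_kV$.

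\subsection{Skew group algebras}
Let $R=\C[x,y]$, so that $R_0=R^\Gamma$. Consider the skew group algebras
\[
F=\C\langle x,y\rangle*\Gamma,\qquad S=R*\Gamma=F/([x,y]),
\]
graded by degree in $x,y$. The element $[x,y]\in F$ commutes with $\Gamma$, since $\Gamma\subset\SL(2,\C)$. Choose idempotents $f_k\in\C\Gamma$ with $\C\Gamma f_k\cong\rho_k$, and put $f=f_0+\dots+f_r$. We use the McKay correspondence in the following form, which is a tautology for the trivial group.

\begin{Theorem}[{Crawley-Boevey--Holland \cite[Theorem~3.4 and its proof]{CBH}}]\label{thm:CBH}
There is an isomorphism of graded algebras $\C Q_\Gamma\cong fFf$ that sends $e_k$ to $f_k$ and $\mu_k$ to a nonzero multiple of $f_k[x,y]$. It induces an isomorphism $B\cong fSf$.
\end{Theorem}

Since $\C\Gamma f\C\Gamma=\C\Gamma$, these isomorphisms give Morita equivalences. So every finite-dimensional module over $\C Q_\Gamma$ (resp.\ $B$) is of the form $fW$ for a finite-dimensional module $W$ over $F$ (resp.\ $S$).

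The ring $R_0$ is central in $S$, and $S$ is a finitely generated $R_0$-module. Hence $B$ is an $R_0$-algebra that is finitely generated as an $R_0$-module. Finally, $Sf_0\cong R$ gives $e_kBe_0\cong f_kR\cong R_k$ as $R_0$-modules.

\subsection{Two trace computations}
The first lemma says that the trace of any cycle can be read off at any one vertex. Its proof is the usual computation of commutators in a skew group algebra.

\begin{Lemma}\label{lem:trace}
For each vertex $i$ and each cycle $c$ of $Q_\Gamma$, there is an element $z\in R_0$ such that $\tr(c\,|\,M)=\tr(z\,|\,M_i)$ for all finite-dimensional $B$-modules $M$.
\end{Lemma}

\begin{proof}
Let $\fm=(x,y)\subset R$, and write $\equiv$ for congruence modulo the linear span of the commutators in $S$. For $g\in\Gamma$, $h\in R$ and a linear form $\ell$, we have
\begin{equation}\label{eq:comm}
[\ell,hg]=(\ell-g(\ell))\,hg.
\end{equation}
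If $g\neq1$, then $1$ is not an eigenvalue of $g$, because $g$ has finite order and determinant $1$. So every linear form can be written as $\ell-g(\ell)$, and therefore $\fm g\equiv0$ for $g\ne1$. Also $h\equiv ghg^{-1}=g(h)$, so every $h\in R$ is congruent to its $\Gamma$-average.

The class of $c$ lies in $\bigoplus_g\fm g$, so $c\equiv z'$ for some $z'\in\fm^\Gamma$. The coefficient of $1\in\Gamma$ in $f_i$ is $\lambda=\dim\rho_i/|\Gamma|\neq0$. Hence $z=z'/\lambda$ satisfies $zf_i\equiv z'\equiv c$. Writing $M=fW$ for an $S$-module $W$, we get
\[
\tr(c\,|\,M)=\tr(c\,|\,W)=\tr(zf_i\,|\,W)=\tr(z\,|\,M_i).\qedhere
\]
\end{proof}

Now let $V$ be a finite-dimensional $\Pi$-module with $V_\infty=\C$. Define $V^\circ\subseteq V$ to be the span of the vectors $pb(1)$, where $p$ runs over the paths in $Q_\Gamma$ starting at $0$. The second lemma is the equivariant form of an observation of Nakajima \cite[Chapter~2]{NakLect}.

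\begin{Lemma}\label{lem:bstar}
The arrow $b^*$ vanishes on $V^\circ$. Consequently, $V_\infty\oplus V^\circ$ is the submodule generated by $V_\infty$, both $V^\circ$ and $V/(V_\infty\oplus V^\circ)$ are $B$-modules, and $p\mapsto pb(1)$ is a surjection $Be_0\to V^\circ$.
\end{Lemma}

\begin{proof}
Write $V_0\oplus\dots\oplus V_r=fW$ for an $F$-module $W$, so that $V_0=W^\Gamma$. Extend $b^*$ to $W$ by composing with the projection $f_0$. By Theorem~\ref{thm:CBH}, there is a scalar $\kappa\ne0$ such that $[x,y]=\kappa\,bb^*$ on $fW$. Both sides commute with $\Gamma$, so the equality holds on $W$.

We show by induction on $m\geq0$ that $b^*wb=0$ for all words $w$ of length $m$ in $x,y$. Replacing $w=w_1xyw_2$ by $w_1yxw_2$ changes $b^*wb$ by $\kappa(b^*w_1b)(b^*w_2b)$, which is zero by induction. So in degree $m$ the functional $w\mapsto b^*wb$ factors through $R$, and it suffices to evaluate it on the powers $\ell^m$ of nonzero linear forms. Choose a linear form $\ell'$ with $[\ell,\ell']=[x,y]$. Then
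\[
\kappa\,b^*\ell^mb=\tr\big(\ell^m[\ell,\ell']\,\big|\,W\big)=0,
\]
which completes the induction. As $b(1)$ is $\Gamma$-invariant, $b^*$ vanishes on $Fb(1)\supseteq V^\circ$. The remaining claims hold because the relations of $\Pi$ reduce to those of $B$ wherever $b^*$ acts as zero.
\end{proof}

\section{Orbifold Quot schemes and fine moduli spaces}\label{sec:quot}

From now on, $I\neq\varnothing$ and $n_I$ are fixed. Put
\[
e_I=\sum_{i\in I}e_i,\qquad B_I=e_IBe_I,\qquad A_I=(e_\infty+e_I)A(e_\infty+e_I),
\]
and identify $R_I$ with the $B_I$-module $e_IBe_0$. Each of $B_I$, $R_I$ and $e_IB$ is a direct summand of the $R_0$-module $B$, and so is finitely generated over $R_0$. In particular, $B_I$ is a finitely generated $\C$-algebra and $R_I$ is a finitely generated $B_I$-module.

\subsection{Affine charts}
The Quot functor of \cite{CGGS2} sends a scheme $T$ to the set of isomorphism classes of quotients $\phi\colon R_I\otimes\cO_T\to N$ of $B_I\otimes\cO_T$-modules in which each $N_i=e_iN$ is locally free of rank $n_i$.

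We represent it by analogues of the monomial charts on $\Hilb^n(\C^2)$ (see \cite{Haiman}). Let $\beta$ be a choice, for each $i\in I$, of $n_i$ paths $\beta_{i1},\dots,\beta_{in_i}$ from $0$ to $i$ in $Q_\Gamma$. Let $U_\beta$ be the subfunctor on which the sections $\phi(\beta_{ij})$ form a basis of $N$.

\begin{Proposition}\label{prop:charts}
The Quot functor is represented by a scheme $\QI$, and the $U_\beta$ form an open cover of it by affine schemes of finite type.
\end{Proposition}

\begin{proof}
The functor is a Zariski sheaf. The subfunctors $U_\beta$ are open, and they cover because paths span $R_I$. Fix finitely many generators of the algebra $B_I$ and of the module $R_I$. In the basis $\phi(\beta_{ij})$, a $T$-point of $U_\beta$ amounts to a square matrix for each algebra generator and a column vector for each module generator, with entries in $\cO(T)$. These must satisfy the relations of $B_I$ and $R_I$, and the $\phi(\beta_{ij})$ must be the standard basis vectors. All these conditions are polynomial equations, so $U_\beta$ is a closed subscheme of an affine space.
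\end{proof}

\begin{Proposition}\label{prop:classical}
If $I=\{i\}$ and $\dim\rho_i=1$, then $\QI$ is the Quot scheme of length $n_i$ quotients of the sheaf $R_i$ on $\C^2/\Gamma=\Spec R_0$.
\end{Proposition}

\begin{proof}
Here $Sf_i=Rf_i$ is isomorphic to $R\otimes\rho_i$ as a $\Gamma$-module, and $f_iSf_i$ is its $\rho_i$-isotypic part $R_0f_i$. So the structure map $R_0\to B_I$ is an isomorphism, and the two functors coincide.
\end{proof}

\subsection{Modules over the cornered algebra}
Let $\eta_I$ be the stability parameter with value $1$ at each $i\in I$ and value $-\sum_{i\in I}n_i$ at $\infty$. The fine moduli space $\mathcal M_{A_I}(1,n_I)$ represents the functor of locally free families of $\eta_I$-stable $A_I$-modules of dimension vector $(1,n_I)$. Families are taken up to isomorphism and twisting by line bundles, or equivalently with the component at $\infty$ trivialised. The next proof is essentially that of \cite[Section~4]{CGGS2}.

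\begin{Proposition}\label{prop:fine}
There is an isomorphism of schemes $\QI\cong\mathcal M_{A_I}(1,n_I)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:triangular}, we have $A_I\cong\left(\begin{smallmatrix}B_I&R_I\\0&\C\end{smallmatrix}\right)$. So a family of $A_I$-modules $\cO_T\oplus N$ is the same as a family of $B_I$-modules $N$ together with a homomorphism $\phi\colon R_I\otimes\cO_T\to N$. In a fibre, a nonzero proper submodule has $\eta_I<0$ if it contains the component at $\infty$, and $\eta_I>0$ otherwise. Stability therefore means that this component generates each fibre, that is, $\phi$ is surjective. Hence the two functors coincide.
\end{proof}

\section{Quiver varieties}\label{sec:quiver}

Let $v\in\N^{r+1}$ extend $n_I$. Let $X$ be the reduced affine scheme of $\Pi$-module structures on the spaces $V_\infty=\C$ and $V_k=\C^{v_k}$, with the action of $G=\prod_{k=0}^r\GL(v_k)$ by change of basis. For a parameter $\theta$ vanishing on $(1,v)$, the quiver variety $\fM_\theta(1,v)$ is the GIT quotient by $G$ of the open set of $\theta$-semistable modules in $X$ \cite{King}. It is a good quotient, and it is reduced and quasi-projective. Define $\theta_I$ by its values at the vertices:
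\begin{equation}\label{eq:theta}
\theta_I(\infty)=-\sum_{i\in I}v_i,\qquad \theta_I(i)=1\ \text{ for } i\in I,\qquad \theta_I(k)=0\ \text{ otherwise}.
\end{equation}
A submodule of $V\in X$ has $\theta_I<0$ exactly when it contains $V_\infty$ but not all of $e_IV$. So by Lemma~\ref{lem:bstar},
\begin{equation}\label{eq:ss}
V\text{ is $\theta_I$-semistable}\iff e_IV^\circ=e_IV.
\end{equation}
For $\theta_+=\theta_{\{0,\dots,r\}}$, semistability and stability both mean that $V=V_\infty\oplus V^\circ$. The closed points of $\fM_{\theta_+}(1,v)$ are thus the isomorphism classes of such modules. The inclusion of semistable loci induces a morphism $\fM_{\theta_+}(1,v)\to\fM_{\theta_I}(1,v)$, which is projective because both sides are projective over $\Spec\C[X]^G$.

\begin{Theorem}[{Le Bruyn--Procesi \cite[Theorem~1]{LBP}}]\label{thm:LBP}
For any finite quiver and any dimension vector, the algebra of polynomial functions on the representation space that are invariant under change of basis is generated by the traces of cycles.
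\end{Theorem}

By reductivity, the same traces generate the invariant functions on any closed invariant subvariety. Since scalars act trivially, omitting the factor $\GL(1)$ at $\infty$ does not change the invariants.

Recall that a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form whose pullback to every resolution extends to a regular $2$-form. A resolution is \emph{symplectic} if this extension is nondegenerate. The following general results are not needed until Section~\ref{sec:res}.

\begin{Theorem}\label{thm:facts}\leavevmode
\begin{enumerate}
\item Every non-empty $\fM_\theta(1,v)$ is irreducible and normal, and has symplectic singularities \cite[Theorem~1.2]{BS}.
\item Symplectic singularities are rational and Gorenstein \cite[Proposition~1.3]{Beauville}.
\item The variety $\fM_{\theta_+}(1,v)$ is smooth and carries a symplectic form \cite[Section~3]{Nak98}.
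\end{enumerate}
\end{Theorem}

\section{Quiver varieties inside the Quot scheme}\label{sec:proof}

\subsection{The closed immersion}
Let $v$ extend $n_I$, and let $V\in X$ be $\theta_I$-semistable. Multiplying the surjection $Be_0\to V^\circ$ by $e_I$ and using \eqref{eq:ss}, we obtain a point
\[
\phi_V\colon R_I\longrightarrow e_IV,\qquad p\longmapsto pb(1),
\]
of $\QI$.

\begin{Proposition}\label{prop:closed}
The assignment $V\mapsto\phi_V$ induces a closed immersion $\iota_v\colon\fM_{\theta_I}(1,v)\to\QI$.
\end{Proposition}

\begin{proof}
On the semistable locus $X^{ss}$, paths act by matrices of regular functions. The relations of $B_I$ and $R_I$ hold on $e_IV$ at every closed point, so they hold identically, as $X^{ss}$ is reduced. We therefore have a $G$-invariant morphism $X^{ss}\to\QI$, which descends to a morphism $\iota_v$.

The preimage of $U_\beta$ in $X^{ss}$ is the set $X_\beta$ of all $V\in X$ for which the vectors $\beta_{ij}b(1)$ form a basis of $e_IV$; any such $V$ is semistable by \eqref{eq:ss}. This set is the nonvanishing locus of a determinant on $X$, so it is affine, and $\iota_v^{-1}(U_\beta)=\Spec\C[X_\beta]^G$. We must show that every element of $\C[X_\beta]^G$ is pulled back from $U_\beta$.

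Enlarge $Q$ by one arrow $\xi_{ij}\colon i\to\infty$ for each $\beta_{ij}$, and let these arrows act on $V\in X_\beta$ as the basis dual to the $\beta_{ij}b(1)$. This identifies $X_\beta$, equivariantly, with a closed subvariety of the representation space of the enlarged quiver. Its equations are those of $X$, together with the condition that $(\xi_{ij}\beta_{ij'}b)_{j,j'}$ is the identity matrix for each $i\in I$. By Theorem~\ref{thm:LBP}, it suffices to treat the trace of a cycle $c$ in the enlarged quiver.

Suppose first that $c$ passes through $\infty$. Since $V_\infty=\C$, its trace is a product of scalars $b^*pb$ and $\xi_{ij}pb$, where each $p$ is a path in $Q_\Gamma$. Those of the first kind vanish by Lemma~\ref{lem:bstar}. Those of the second kind are the coordinates of $\phi_V(p)$ in the basis $\phi_V(\beta_{ij})$, and these are regular functions on $U_\beta$.

Otherwise $c$ is a cycle in $Q_\Gamma$. Choose $i\in I$, take $z\in R_0$ as in Lemma~\ref{lem:trace}, and apply that lemma to the $B$-modules $V^\circ$ and $V'=V/(V_\infty\oplus V^\circ)$. As $V'_i=0$ by \eqref{eq:ss}, we get
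\[
\tr(c\,|\,V)=\tr(c\,|\,V^\circ)+\tr(c\,|\,V')=\tr(z\,|\,V^\circ_i).
\]
The right-hand side is the trace of $ze_i\in B_I$ on the quotient $e_IV$ of $R_I$, which is again a regular function on $U_\beta$.
\end{proof}

\subsection{Finding the dimension vector}
Let $\phi\colon R_I\to N$ be a closed point of $\QI$. A \emph{lift} of $\phi$ is a quotient $B$-module $Be_0/J$ with $e_IJ=\ker\phi$. For example, $V^\circ$ is a lift of $\phi_V$. Fix generators $\gamma_1,\dots,\gamma_s$ of the $R_0$-module $e_IB$, and define
\begin{equation}\label{eq:H}
H_\phi\colon Be_0\longrightarrow N^{\oplus s},\qquad p\longmapsto\big(\phi(\gamma_1p),\dots,\phi(\gamma_sp)\big).
\end{equation}
Let $d_k(\phi)$ be the rank of the restriction of $H_\phi$ to $e_kBe_0$. Clearly $d_k(\phi)\le s\sum_{i\in I}n_i$. On a chart $U_\beta$ this restriction is given by a matrix of regular functions, with one column for each path from $0$ to $k$. So each condition $d_k\le m$ is closed, being the vanishing of minors.

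\begin{Lemma}\label{lem:lift}
The space $M_\phi=Be_0/\ker H_\phi$ is a lift of $\phi$ with dimension vector $d(\phi)$, and it is a quotient of every lift of $\phi$.
\end{Lemma}

\begin{proof}
Since $\phi$ is $R_0$-linear, $\ker H_\phi=\{p\in Be_0\mid\phi(e_IBp)=0\}$. This is the largest $B$-submodule $J\subseteq Be_0$ with $e_IJ\subseteq\ker\phi$. It contains $\ker\phi$, because $e_IB\ker\phi=B_I\ker\phi=\ker\phi$. Hence $e_I\ker H_\phi=\ker\phi$, so $M_\phi$ is a lift, and it is a quotient of every other lift. Finally, $e_kM_\phi\cong H_\phi(e_kBe_0)$ has dimension $d_k(\phi)$.
\end{proof}

Make $\C\oplus M_\phi$ into a $\Pi$-module by letting $b(1)$ be the class of $e_0$ and setting $b^*=0$. This module is generated at $\infty$, and the point of $\QI$ that it determines is $\phi$.

\begin{Remark}
In the language of recollement, $\C\oplus M_\phi$ is the intermediate extension of the $A_I$-module $\C\oplus N$. Crawley-Boevey and Sauter \cite{CBS}, among others, use intermediate extensions in a similar way to realise orbit closures as quotients and to resolve quiver Grassmannians. The map $H_\phi$ is modelled on the Hankel matrix that gives the minimal realisation of a linear system.
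\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(1)]
Since $\fM_{\theta_I}(1,v)$ is reduced and $\iota_v$ is a closed immersion, we need only find the closed points of its image. If $\phi=\phi_V$, then $M_\phi$ is a quotient of the lift $V^\circ$, so $d(\phi)\le v$.

Conversely, suppose that $d(\phi)\le v$. Let $V$ be the direct sum of $\C\oplus M_\phi$ and the module of dimension vector $v-d(\phi)$ on which all arrows act as zero. Both $v$ and $d(\phi)$ extend $n_I$, so the second summand vanishes at the vertices in $I$. Hence $V$ is $\theta_I$-semistable by \eqref{eq:ss}, and $\phi_V=\phi$.
\end{proof}

\subsection{The symplectic resolution}\label{sec:res}
Suppose that $\QI\neq\varnothing$, and put $Y=(\QI)_\red$. The bounded functions $d_k$ attain their maxima $u_k$ on $Y$, and the vector $u$ extends $n_I$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}(2)]
By part (1), $\iota_u$ identifies $\fM_{\theta_I}(1,u)$ with $Y$. So $Y$ is irreducible and normal, with symplectic singularities, by Theorem~\ref{thm:facts}(1). Consider the projective morphism
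\[
\pi\colon\widetilde Y=\fM_{\theta_+}(1,u)\longrightarrow Y,\qquad V\longmapsto\phi_V.
\]
Each set $\{d_k=u_k\}$ is open and non-empty, so their intersection $Y'=\{d=u\}$ is open and dense. For $\phi\in Y'$, the module $\C\oplus M_\phi$ is a point of $\pi^{-1}(\phi)$. It is the only one: if $V=\C\oplus V^\circ$ lies over $\phi$, then $V^\circ$ is a lift of $\phi$ with the same dimension vector as $M_\phi$, so $V^\circ=M_\phi$ as quotients of $Be_0$ by Lemma~\ref{lem:lift}. By Theorem~\ref{thm:facts}, $\widetilde Y$ is smooth and irreducible. As $\pi$ is bijective over $Y'$ and the characteristic is zero, $\pi$ is birational, and so is a resolution.

It is symplectic for a standard reason. The symplectic form on the smooth locus of $Y$ extends to a regular $2$-form $\omega$ on $\widetilde Y$. The canonical bundle of $\widetilde Y$ is trivial by Theorem~\ref{thm:facts}(3), so the top power of $\omega$ may be viewed as a regular function, and this function descends to the normal variety $Y$. It is nonzero at the smooth points over which $\pi$ is an isomorphism, and hence outside a set of codimension at least two. It therefore vanishes nowhere, so $\omega$ is nondegenerate.
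\end{proof}

\begin{Example}\label{ex}
Write $\delta=(\dim\rho_k)_{0\le k\le r}$.
\begin{enumerate}
\item Suppose that $n\delta$ extends $n_I$. The quotients $N$ supported away from the origin of $\Spec R_0$ form a non-empty open set, which must meet $Y'$. For these, $M_\phi$ is supported on free orbits, since $H_\phi$ embeds it $R_0$-linearly in $N^{\oplus s}$. So $d(\phi)$ is a multiple of $\delta$, and hence $u=n\delta$. For $I=\{0\}$ we recover the isomorphism $\Hilb^n(\C^2/\Gamma)_\red\cong\fM_{\theta_{\{0\}}}(1,n\delta)$ of \cite{CGGS1,CY2}.
\item Let $\Gamma$ have order $3$, with $\C x\cong\rho_1$ and $\C y\cong\rho_2$, and take $I=\{1,2\}$ and $n_I=(1,0)$. The only lift is $R/(x^2,y)$, so $Y$ is a point and $u=(1,1,0)$. The vector chosen in \cite[Section~2]{Craw} has $v_k=n\delta_k$ for $k\notin I$, where $n$ is maximal subject to $n\delta_i\le n_i$ for all $i\in I$. Here that gives $v=(0,1,0)$, for which $\fM_{\theta_I}(1,v)$ is empty.
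\end{enumerate}
\end{Example}

It remains to assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:charts} constructs $\QI$, and parts (1) and (2) are Propositions~\ref{prop:fine} and~\ref{prop:classical}. If some $\fM_{\theta_I}(1,v)$ with $v$ extending $n_I$ is non-empty, then so is $\QI$, by Proposition~\ref{prop:closed}. If $\QI$ is non-empty, then Theorem~\ref{thm:rank}(1) with $v=u$ gives $(\QI)_\red\cong\fM_{\theta_I}(1,u)$. This proves part (3). It also shows that $\QI$ is quasi-compact, and hence of finite type. The final assertions follow from Theorem~\ref{thm:facts}(1), (2) and Theorem~\ref{thm:rank}(2).
\end{proof}

\end{document}
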